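\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\Var}{\operatorname{\bf Var}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the b-chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b(G)$ be the largest number of colors in a proper coloring of $G$ in which every color class contains a vertex with neighbors in all the other classes. We determine $b(G_{n,p})$ asymptotically whenever $np/\log n\to\infty$ and $p$ is bounded away from 1. The trivial upper bound $(1+o(1))np$ is attained up to $np^2=\frac12\log n$, where there is a phase transition. For constant $p$ we obtain $b(G_{n,p})=(1+o(1))n/\log_{1/(1-p)}n$ w.h.p., which closes the gap left by Kratochv\'{\i}l, Tuza and Voigt in 2002. In this case we also find the average size of a color class to within $o(1)$, except near the points where it jumps by one.
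\end{abstract}

\section{Introduction}\label{intro}
This paper concerns colorings of the random graph $G_{n,p}$ from which no color can be removed by re-coloring its own class. A vertex of a properly colored graph is a {\em b-vertex} if it has a neighbor in every color class other than its own. A {\em b-coloring} is a proper coloring with a b-vertex in every class. The {\em b-chromatic number} $b(G)$, introduced by Irving and Manlove \cite{IM}, is the largest number of colors in a b-coloring of $G$.

{\bf Notation:} Logarithms are natural unless a base is shown. An event holds w.h.p.\ if its probability tends to 1 as $n\to\infty$. We write $V=[n]$,
$$\lambda=-\log(1-p)\quad\text{and}\quad \Lambda=\frac{n\lambda^2}{\log n}.$$

For $x>1$ let $\theta>0$ be the solution of $\theta=x(1-e^{-\theta})$ and put
\begin{equation}\label{defI}
t=\frac{\theta}{x},\qquad z=e^{-x}(e^\theta-1),\qquad I(x)=x\log t-\log z.
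\end{equation}
This is the rate function for the event that $xq$ random balls occupy all of $q$ boxes. We have $I(x)=(x-1)\log(1-e^{-\theta})+xe^{-\theta}$ and $I'(x)=\log t<0$. So $I$ extends continuously to $I(1)=1$, it is decreasing, and $I(x)=(1+o(1))e^{-x}$ as $x\to\infty$. Let
\begin{equation}\label{defxi}
\xi=\min\set{x\geq 1:\ 2\Lambda I(x)\leq x^2}.
\end{equation}
Our results are as follows.

\begin{theorem}\label{th1}
Suppose that $np/\log n\to\infty$ and that $p$ is bounded away from 1. Then w.h.p.\ $b(G_{n,p})=(1+o(1))n\lambda/\xi$. In particular, the following hold w.h.p.
\begin{enumerate}[(i)]
\item If $np^2\leq\frac12\log n$ then $b(G_{n,p})=(1+o(1))np$.
\item If $np^2=c\log n$ for a constant $c>\frac12$ then $b(G_{n,p})=(1+o(1))np/x_c$, where $x_c>1$ solves $x^2=2cI(x)$.
\item If $np^2/\log n\to\infty$ then $b(G_{n,p})=(1+o(1))n\lambda/\log(np^2/\log n)$.
\end{enumerate}
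\end{theorem}

\begin{theorem}\label{th2}
Let $0<p<1$ and $\e>0$ be constants and let
$$\gamma=\frac{\log n-3\log\log n+\log(2\lambda^2)}{\lambda}.$$
Then w.h.p.
$$\lceil\gamma-\e\rceil-\e\leq\frac{n}{b(G_{n,p})}\leq\lceil\gamma+\e\rceil+\e.$$
\end{theorem}

Thus for constant $p$ the average class size in a largest b-coloring is $\lceil\gamma\rceil+o(1)$, provided that $\gamma$ stays away from the integers. By Bollob\'as \cite{B}, the number of colors is then asymptotically twice the chromatic number. For the chromatic number itself, the average class size was found to within $o(1)$ by Heckel \cite{H}. We do not treat the range $np=O(\log n)$.

The closest earlier work is that of Kratochv\'{\i}l, Tuza and Voigt \cite{KTV}, who determined $b(G_{n,p})$ for constant $p$ up to a factor $2+o(1)$. We know of no later improvement. The large literature on b-colorings is surveyed by Jakovac and Peterin \cite{JP}. A related parameter is the largest number of colors used by the greedy algorithm over all vertex orders. Its asymptotic value in dense random graphs is due to Bollob\'as and Erd\H{o}s \cite{BE} and McDiarmid \cite{M}. A greedy coloring only gives each vertex neighbors in the {\em earlier} classes, and so it does not bound $b(G)$ from below.

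Section \ref{complete} shows how to turn suitable partial colorings into b-colorings. Section \ref{plant} bounds the effect of planting one color class. Theorem \ref{th1} is proved in Section \ref{random} and Theorem \ref{th2} in Section \ref{constant}.

We use several known techniques. The upper bounds weigh the number of choices for a whole sequence of color classes against the probability that all of them dominate a given set. This is done for greedy colorings in \cite{M}, and for sequences of maximal independent sets in sparse random hypergraphs by Anastos and Frieze \cite{AF}. Lemma \ref{tail} uses the method of \cite{B} and Lemma \ref{lowC} uses the greedy process of Grimmett and McDiarmid \cite{GM}. Weighting a second moment so that its linear term vanishes is an idea of Achlioptas and Peres \cite{AP}. Second moments are combined with concentration by Frieze \cite{F}, and with planting by Achlioptas and Coja-Oghlan \cite{AC}.

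\section{Outline argument}
The upper bounds are first moment calculations. For the lower bounds we fix $q$ vertices, the {\em seeds}, and try to make almost all of them b-vertices of different classes. When $np^2$ is large, classes chosen at random or greedily already dominate nearly all of the seeds. The missing adjacencies are then supplied from a reserved set of vertices.

This fails near $np^2=\log n$, and it is too crude for Theorem \ref{th2}. In both situations a dominating class of the right size is a very rare object, and we need to partition almost all of $V$ into such classes. We plant them in the graph {\em one at a time}. Let $X$ measure how far the graph is from having the desired partition, so that $X=0$ when all the classes have been planted. Each class is hidden in a set of vertices that is polynomially smaller than $V$. A second moment calculation for this one class shows that planting it changes $\E X$ very little. Summing the changes shows that $X$ is small in $G_{n,p}$ itself.

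We use Chernoff bounds without comment. We also use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} in the following form. Suppose that $f$ is a function of $N$ independent variables and that changing one of them changes $f$ by at most 1. Then $\Var f\leq N$, and $\Var f\leq Np$ if the variables are Bernoulli with mean $p$.

\section{Completing a partial coloring}\label{complete}
From now on $G=G_{n,p}$, with $p$ as in Theorem \ref{th1}. The first lemma is the color elimination procedure of \cite{IM}. It allows us to give up on a few seeds.

\begin{lemma}\label{elim}
If a proper coloring of a graph $H$ has b-vertices in $r$ different classes then $b(H)\geq r$.
\end{lemma}
\begin{proof}
If a class has no b-vertex, move each of its vertices to another class in which it has no neighbor. The moved vertices are independent, so the coloring stays proper. Every b-vertex keeps its class and remains a b-vertex. Repeating this, we reach a b-coloring with at least $r$ colors.
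\end{proof}

\begin{definition}
Let $B=\set{b_1,\ldots,b_q}$ be a set of seeds and let $C_1,\ldots,C_q$ be disjoint independent sets with $b_j\in C_j$. A {\em defect} is a pair $(i,j)$, $i\neq j$, such that $b_i$ has no neighbor in $C_j$. It lies in {\em row} $i$ and {\em column} $j$. A class is {\em free} for a vertex $w$ if it contains no neighbor of $w$.
\end{definition}

\begin{lemma}\label{repair}
Fix $0<\e<1$. Let $S\geq(1+\e)n/q$ be an integer, let $D\geq1$ and $\pi=(1-p)^{S+D}$, and suppose that
\begin{equation}\label{cond}
\frac{q\pi}{\log n}\to\infty\quad\text{and}\quad qD+\brac{\frac1{p\pi}+\frac Dp+\frac D\pi}\log q=o(n).
\end{equation}
Fix $R\subseteq V\setminus B$ with $|R|\geq\e n$ and condition on $G-R$. Suppose that $G-R$ has a proper coloring $C_1,\ldots,C_q$ with $b_j\in C_j$ and $|C_j|\leq S$ for all $j$. Suppose also that every column, and all but at most $\e q$ rows, contain at most $D$ defects. Then w.h.p.\ $b(G)\geq(1-\e)q$.
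\end{lemma}
\begin{proof}
Ignore the defects in the exceptional rows. Take the vertices $w\in R$ in turn and expose the edges from $w$ to the colored vertices. If there is a defect $(i,j)$ such that $w$ is adjacent to $b_i$ and $C_j$ is free for $w$, then choose one and put $w$ in $C_j$. We call this a {\em repair}. Otherwise put $w$ in a free class of size less than $S$.

A class receives at most $D$ repairs, so its size never exceeds $S+D$. Hence the classes are free for $w$ independently, with probabilities $\pi_j\geq\pi$. At least $q-n/S\geq\e q/2$ classes have size less than $S$. So the probability that some vertex cannot be colored is at most $ne^{-\e q\pi/2}=o(1)$.

Suppose that $N\geq1$ defects remain when $w$ is considered. Let $Z$ be the sum of $1/(p\pi_j)$ over the defects $(i,j)$ that $w$ can repair, so that $\E Z=N$. For two defects in different rows and different columns, the corresponding events are independent or disjoint. An ordered pair of distinct defects contributes $1/p$ to $\E Z^2$ if they share a row, and $1/\pi_j$ if they share column $j$. Therefore
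$$\E Z^2\leq N^2+NK,\quad\text{where } K=\frac1{p\pi}+\frac Dp+\frac D\pi,$$
and $\Pr(Z>0)\geq(1+K/N)^{-1}$. Initially $N\leq\min\set{qD,q^2}$. So the expected number of steps taken while defects remain is at most $qD+K(1+2\log q)=o(n)$. Thus w.h.p.\ no defect remains at the end, and Lemma \ref{elim} applies.
\end{proof}

In dense graphs there are too few free classes for this to work. There we put the remaining vertices into new classes, which are large enough to dominate almost all of the seeds.

\begin{lemma}\label{tail}
Suppose that $p=n^{-o(1)}$. Fix $0<\delta<0.1$ and a set $R$ of $\lceil n^{1-\delta/2}\rceil$ vertices, and condition on $G-R$. Suppose that $G-R$ has a family of disjoint independent sets that covers all but at most $2n^{1-\delta}$ of its vertices, and that $r$ of these sets contain a vertex with a neighbor in each of the other sets. Then w.h.p.\ $b(G)\geq r-n^{2/3}$.
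\end{lemma}
\begin{proof}
Let $k=\lceil1.5\lambda^{-1}\log n\rceil=n^{o(1)}$ and $N=\lceil n^{0.9}\rceil$. By Janson's inequality \cite[Theorem 2.18]{JLR}, a given $N$-set contains no independent $k$-set with probability at most $e^{-1/\Sigma}$, where
$$\Sigma=\sum_{j=2}^k\frac{\binom kj\binom{N-k}{k-j}}{\binom Nk}e^{\lambda\binom j2}\leq\sum_{j=2}^k\brac{\frac{k^2}N}^je^{\lambda\binom j2}.$$
The terms on the right are log-convex in $j$. The first is $n^{-1.8+o(1)}$ and the last is at most $n^{-0.1k}$, so $\Sigma\leq n^{-1.8+o(1)}$. Thus w.h.p.\ every $N$-subset of $R$ contains an independent $k$-set. Also, w.h.p.\ every vertex has at least $(1-p)|R|/2$ non-neighbors in $R$.

Remove disjoint independent $k$-sets from $R$ until fewer than $N$ vertices remain. Call these sets {\em donors}. At most $3n^{1-\delta}$ vertices of $G$ are now uncovered, and we treat each such vertex $v$ in turn. Select one non-neighbor of $v$ from each donor that has one and still has size $k$. The number of selected vertices is at least
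$$\frac{(1-p)|R|/2-N}{k}-3kn^{1-\delta}\geq N.$$
Take an independent $k$-set of selected vertices out of their donors, and add $v$ to it to form a new class.

The original sets, the donors and the new classes now form a proper coloring of $G$. Each donor and each new class contains at least $k-1$ vertices of $R$. The construction does not depend on the edges between $R$ and the $r$ given vertices. So the expected number of these vertices that fail to be b-vertices is at most $n^2(1-p)^{k-1}=O(n^{1/2})$. Now apply Markov's inequality and Lemma \ref{elim}.
\end{proof}

\section{Planting a color class}\label{plant}
Fix $0<\e\leq0.01$. In this section $q,s\to\infty$ are integers and $x=s\lambda$ satisfies
\begin{equation}\label{budget}
x\geq1+\e\quad\text{and}\quad qI(x)\leq(1-\e)s\log q.
\end{equation}
With $t,z$ as in \eqref{defI}, let $h(0)=0$ and $h(y)=t^y/z$ for $y\geq1$. Then $h$ has mean 1 under the Poisson distribution with mean $x$.

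Let $U$ be a set of vertices disjoint from $B$. Let $P$ be the law of an array $(Y_{iw})$, $i\in[q]$, $w\in U$, of independent Poisson variables with mean $\lambda$. Joining $b_i$ to $w$ when $Y_{iw}>0$ gives independent edges of probability $p$. For an $s$-set $C\subseteq U$ let
$$H_C=\prod_{i=1}^qh\brac{\sum_{w\in C}Y_{iw}}.$$
To {\em plant} $C$ is to replace $P$ by the law $P_C$ with density $H_C$. This changes only the entries with $w\in C$, and it gives every seed a neighbor in $C$. The main result of this section is the following.

\begin{lemma}\label{one}
Let $\rho=q^{-1+\e/3}$. Let $C$ be a random $s$-subset of $U$ such that $\Pr(T\subseteq C)\leq\rho^{|T|}$ for all $T$, and let $Q$ be the average of $P_C$ over $C$. Let $f$ be a function of the edges between $B$ and $U$, with values in $[0,2q^2]$, that changes by at most 1 when an edge is added. Then
$$|\E_Qf-\E_Pf|\leq2\sqrt{q|U|p}+o(1).$$
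\end{lemma}

We first consider a single row $(Y_w)$ of the array. For $T\subseteq C$ let $h_T$ be the conditional expectation under $P$ of $h(\sum_{w\in C}Y_w)$, given the entries in $T$. This is the density of those entries under $P_C$. It does not depend on the choice of $C\supseteq T$.

\begin{lemma}\label{row}
There is a constant $A=A(\e)\geq1$ such that if $|T|=as$ then
\begin{enumerate}[(i)]
\item $h_T\leq A$ and $\E_Ph_T^2\leq1+Aa^2I(x)$.
\item $\E_{P_C}\log h_T\leq aI(x)$ and $\E_{P_C}(\log h_T)^2\leq AI(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N,N'$ be Poisson with mean $x$, formed by adding independent Poisson variables to a common one of mean $ax$. Then $\E_Ph_T^2=\E h(N)h(N')$ and
$$\E u^Nv^{N'}=\exp\set{x(u+v-2)+ax(1-u)(1-v)}.$$
Write $h(y)=(t^y-0^y)/z$ and use $1-t=e^{-\theta}$. This gives
$$\E_Ph_T^2=\sum_{k\geq0}\frac{(ax)^k}{k!}\brac{\frac{e^{(1-k)\theta}-1}{e^\theta-1}}^2\leq1+\frac{a^2e^x}{(e^\theta-1)^2},$$
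because the term $k=1$ vanishes. As $x\to\infty$ we have $x-\theta\to0$ and $e^xI(x)\to1$. So $e^x/((e^\theta-1)^2I(x))$ and $1/z$ are bounded for $x\geq1+\e$. This proves (i).

Let $d_j=\E_{P_C}\log h_T$ for $|T|=j$. This is the relative entropy of $j$ planted entries with respect to $P$. By the chain rule, $d_{j+1}-d_j$ is $d_1$ plus the mutual information between one planted entry and $j$ others. The planted entries are exchangeable, so this is non-decreasing in $j$. Since $d_0=0$ we get $d_j\leq jd_s/s$, a form of Han's inequality. Under $P_C$ the sum of the entries in $C$ is a Poisson variable of mean $\theta$ conditioned to be positive, and so its mean is $x$. Hence $d_s=x\log t-\log z=I(x)$. Finally $y\log^2y\leq(y-1)^2$ for $y>0$, and so $\E_{P_C}(\log h_T)^2\leq\E_Ph_T^2-1\leq AI(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{one}]
Write $I=I(x)$, $a_0=1/(2A)$ and $\kappa=\e a_0/3$. Let $H_T$ be the product of $h_T$ over the $q$ rows. Say that $C$ is {\em typical} if
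\begin{equation}\label{typ}
\log H_T\leq qI|T|/s+\kappa s\log q\quad\text{for all }T\subseteq C.
\end{equation}
Let $\beta=\kappa/(2A)$. We have $e^y\leq1+y+y^2$ for $y\leq1$, and the rows are independent under $P_C$. So Lemma \ref{row} gives $\E_{P_C}H_T^\beta\leq\exp\set{\beta qI|T|/s+A\beta^2qI}$. By Markov's inequality and \eqref{budget},
$$P_C(C\text{ is not typical})\leq2^s\exp\set{-\frac{\kappa^2s\log q}{4A}}=o(q^{-2}).$$
Let $\Phi$ be the average over $C$ of $H_C{\bf 1}\set{C\text{ is typical}}$. Then
$$|\E_Qf-\E_Pf|\leq|\E_P((f-\E_Pf)\Phi)|+o(1)\leq\sqrt{\Var_Pf\cdot\E_P\Phi^2}+o(1).$$
Since $\Var_Pf\leq q|U|p$, it is enough to show that $\E_P\Phi^2\leq4$.

Expand $\Phi^2$ using an independent copy $C'$ of $C$. Let $T=C\cap C'$ and $j=|T|=as$. A given value of $j$ has probability at most $\binom sj\rho^j$. Given the entries in $T$, the variables $H_C,H_{C'}$ are independent with mean $H_T$. So $\E_PH_CH_{C'}=\E_PH_T^2\leq e^{Aa^2qI}$. There are three cases.

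{\bf Case 1:} $a\leq20\rho$.\\
Here $a^2qI=o(1)$, so these overlaps contribute at most $1+o(1)$ in total.

{\bf Case 2:} $20\rho<a\leq a_0$.\\
By \eqref{budget}, the contribution of $j$ is at most $(e\rho a^{-1}q^{Aa})^j$. The expression in brackets is log-convex in $a$, and it is less than $1/2$ both at $a=20\rho$ and at $a=a_0$. So the total is at most $\sum_{j\geq1}2^{-j}=1$.

{\bf Case 3:} $a>a_0$.\\
If $C$ is typical then \eqref{budget} and \eqref{typ} give $H_T\leq M=q^{(1-2\e/3)j}$. Also $\E_P(H_T^2{\bf 1}\set{H_T\leq M})\leq M$. So the total is at most
$$\sum_{j>a_0s}2^s\rho^jq^{(1-2\e/3)j}\leq s2^sq^{-\e a_0s/3}=o(1).$$
Adding the three cases gives $\E_P\Phi^2\leq2+o(1)$.
\end{proof}

\section{Random graphs}\label{random}
Theorem \ref{th1} follows from Lemma \ref{upper}, which is the upper bound, and Lemmas \ref{lowA}, \ref{lowB} and \ref{lowC}, which give the lower bound in three ranges of $p$. Throughout, $0<\e\leq0.01$ is a constant and $n$ is large. Note that $\xi=(1+o(1))\log\Lambda$ when $\Lambda\to\infty$.

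\begin{lemma}\label{upper}
If $\Lambda\to c\in[0,\infty]$ then w.h.p.\ $b(G)\leq(1+o(1))n\lambda/\xi$.
\end{lemma}
\begin{proof}
W.h.p.\ the maximum degree of $G$ is $(1+o(1))np$. This settles the case $c\leq1/2$, where $\xi\to1$.

{\bf Case 1:} $c=\infty$.\\
Fix a partition of $V$ into $q\geq n\lambda/((1-2\e)\log\Lambda)$ classes $C_j$, and vertices $b_j\in C_j$. There are at most $n^{2n}$ choices. At least $\e q/2$ classes have size at most $(1+\e)n/q$, and for these $(1-p)^{|C_j|}\geq\Lambda^{\e-1}$. For the pairs $i<j$ of such classes, the events that $b_i$ has a neighbor in $C_j$ depend on disjoint sets of edges. So they all occur with probability at most
$$\exp\set{-\frac{\e^2q^2\Lambda^{\e-1}}{10}}\leq\exp\set{-\frac{\e^2\Lambda^\e}{10\log^2\Lambda}\,n\log n}=o(n^{-2n}).$$

{\bf Case 2:} $1/2<c<\infty$.\\
Fix $x$ with $1<x<\lim\xi$, so that $2cI(x)>x^2$, and let $q=\lceil n\lambda/x\rceil$. Suppose that $b(G)\geq q$. By merging classes we obtain a set $B=\set{b_1,\ldots,b_q}$ and a partition $A_1,\ldots,A_q$ of $V\setminus B$ with the following property. The number $N_{ij}$ of neighbors of $b_i$ in $A_j$ is positive unless $i=j$ or $b_ib_j$ is an edge. As $qp=O(\log n)$, w.h.p.\ every $q$-set spans at most $q\log^2n$ edges. So we may assume that
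\begin{equation}\label{event}
\text{at most $3q\log^2n$ of the $N_{ij}$ are zero, and }\sum_{i,j}N_{ij}\leq(1+o(1))xq^2.
\end{equation}
Now fix $B$ and the partition. Let $g(0)=1/n$ and $g(y)=t^y$ for $y\geq1$. Then \eqref{event} implies that $\prod_{i,j}g(N_{ij})\geq t^{xq^2}e^{-o(q^2)}$. The $N_{ij}$ are independent and $\E g(N_{ij})=\phi(|A_j|)$, where
$$\phi(a)=(1-p+pt)^a-(1-1/n)(1-p)^a.$$
This function is log-concave for $a\geq0$, and $\phi((n-q)/q)\to z$. So $\E\prod_{i,j}g(N_{ij})\leq(z+o(1))^{q^2}$. By Markov's inequality, \eqref{event} has probability at most
$$e^{-(I(x)+o(1))q^2}=\exp\set{-\brac{\frac{cI(x)}{x^2}+o(1)}n\log n}.$$
There are at most $n^qq^n=\exp\set{(\frac12+o(1))n\log n}$ choices for $B$ and the partition. So w.h.p.\ $b(G)<q$.
\end{proof}

\begin{lemma}\label{lowA}
If $\Lambda\leq(\log n)^{O(1)}$ then w.h.p.\ $b(G)\geq(1-7\e)n\lambda/\xi$.
\end{lemma}
\begin{proof}
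Let
$$s=\lceil(1+\e)\xi/\lambda\rceil,\quad x=s\lambda,\quad q=\lfloor(1-4\e)n/s\rfloor,\quad L=\lceil q^{1-\e/4}\rceil,\quad m=Ls.$$
If $np^2\leq1$ then $x=O(1)$ and $q=\Theta(np)$. Otherwise $x=O(\log\log n)$ and $q=n^{1/2+o(1)}$. In both cases
\begin{equation}\label{facts}
q\leq np,\quad e^x=q^{o(1)},\quad qp\leq q^{o(1)},\quad mp=q^{1-\e/4+o(1)},\quad\frac{qe^{-4x}}{\log n}\to\infty.
\end{equation}
We check \eqref{budget}. It is clear if $q\leq s$, as $I\leq1$. If $q>s$ then $\log q\geq\frac12\log n-1$, and by \eqref{defxi},
$$\frac{qI(x)}s\leq\frac{nI(x)}{s^2}=\frac{\Lambda I(x)}{x^2}\log n\leq\frac{\log n}{2(1+\e)^2}\leq(1-\e)\log q.$$
Let $q'=\lceil(1+\e)q\rceil$ and $\ell=\lfloor(1-\e)L\rfloor$. Fix a set $B$ of $q$ seeds, and $\lceil q'/\ell\rceil$ disjoint {\em blocks} of $m$ other vertices each. The blocks contain at most $(1-2\e+o(1))n$ vertices, so the set $R$ of remaining vertices has size at least $\e n$.

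{\bf Step 1: Random independent sets.}\\
Expose the edges inside each block. Let $u=\e me^{-6x}$. A set $U$ spans more than $|U|^2p$ edges with probability at most $e^{-|U|^2p/6}$, and $u^2p\geq mq^{1/2}$ by \eqref{facts}. So w.h.p.\ this does not happen for any subset $U$ of a block with $|U|\geq u$. We condition on edges with this property.

Choose disjoint independent $s$-sets $C_1,\ldots,C_{q'}$ at random, working through the blocks in order and taking at most $\ell$ sets from each. To choose a set, start with the unused vertices of the current block as candidates. There are at least $\e m$ of them. If the set $U$ of candidates has size at least $u$ then at least half of its vertices have at most $4|U|p$ neighbors in $U$. Pick one of these uniformly, delete it and its neighbors from $U$, and repeat. Each pick leaves at least $(1-5p)|U|$ candidates, and $(1-5p)^s\geq e^{-6x}$. So we can make $s$ picks, each uniform among at least $u/2$ vertices. Given the earlier sets, we therefore have for all $T$,
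\begin{equation}\label{spread}
\Pr(T\subseteq C_k)\leq(2s/u)^{|T|}\leq q^{(-1+\e/3)|T|}.
\end{equation}

{\bf Step 2: Planting.}\\
Consider all families of $q'$ disjoint independent $s$-sets, each contained in a block. Let $X$ be the minimum, over these families, of the number of pairs consisting of a seed and a set in which it has no neighbor. This is a function of the edges between $B$ and the blocks. It lies in $[0,2q^2]$ and changes by at most 1 when an edge is added.

Generate these edges from a Poisson array as in Section \ref{plant}. Let $Q_k$ be the law obtained by choosing the sets of Step 1 and planting $C_1,\ldots,C_k$. Then $Q_0$ is the true law, and $X=0$ under $Q_{q'}$. To compare $Q_{k-1}$ with $Q_k$, condition on $C_1,\ldots,C_{k-1}$, let $U$ be the unused part of the block of $C_k$, and condition on all entries $Y_{iw}$ with $w\notin U$. These data have the same distribution under the two laws. The remaining entries have the laws $P$ and $Q$ of Lemma \ref{one}, which applies by \eqref{spread}. Summing over $k$,
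$$\E_{Q_0}X\leq3q'\sqrt{qmp}=q^{2-\e/8+o(1)}.$$
Expose the edges between $B$ and the blocks. W.h.p.\ $X\leq q^{2-\e/9}$. In a minimizing family, only $o(q)$ sets then fail to dominate all but $q^{1-\e/10}$ seeds. Keep $q$ of the other sets, and from now on call these $C_1,\ldots,C_q$.

{\bf Step 3: Coloring $G-R$.}\\
W.h.p.\ each seed has at most $2mp$ neighbors in each block. W.h.p.\ each block vertex has at most $q/10$ neighbors in its own block, and at most $q^{o(1)}$ neighbors in $B$. For the last bound we can take 2 if $q\leq n^{1/4}$, since then $qp=O(n^{-1/2})$, and $2qp+10\log n$ otherwise.

Delete the neighbors of $b_j$ from $C_j$ and add $b_j$. Each column now has at most $q^{1-\e/10}+2mpq^{o(1)}\leq2q^{1-\e/10}$ defects. Put $D=q^{1-\e/20}$ and $S=\lceil2n/q\rceil$. Then only $o(q)$ rows have more than $D$ defects, and $\pi=(1-p)^{S+D}\geq e^{-4x}$ by \eqref{facts}.

Take the uncolored block vertices $w$ in turn. At least $q/2$ classes have size less than $S$, and at least $q/4$ of these contain no neighbor of $w$ from $B$ or from the block of $w$. The edges from $w$ to the colored vertices of other blocks have not been exposed. So one of these classes is free with probability at least $1-e^{-q\pi/4}=1-o(1/n)$, and we put $w$ there.

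Finally, \eqref{facts} gives $1/p\leq n/q$, $q^2\leq nq^{o(1)}$ and $1/\pi=q^{o(1)}$. So \eqref{cond} holds, and Lemma \ref{repair} shows that w.h.p.\ $b(G)\geq(1-\e)q$.
\end{proof}

\begin{lemma}\label{lowB}
Suppose that $\log\Lambda/\log\log n\to\infty$ and that $p\leq n^{-\eta}$ for a constant $\eta\geq10\e$. Then w.h.p.\ $b(G)\geq(1-7\e)n\lambda/\xi$.
\end{lemma}
\begin{proof}
Let $\omega=np^2$, so that $\xi=(1+o(1))\log\omega$. Put
$$s=\lceil(1+\e)\lambda^{-1}\log\omega\rceil,\quad q=\lfloor(1-3\e)n/s\rfloor,\quad S=\lceil(1+\e)n/q\rceil,\quad D=2q\omega^{-1-\e}.$$
Then $np/(2\log n)\leq q\leq np$ and $\lambda D=o(1)$, and so $\pi=(1-p)^{S+D}\geq\omega^{-1-7\e}$. It follows that
$$D\geq q\pi\geq\frac{n^{3\e}}{2\log n},\qquad qD\leq\frac{2n}{\omega^\e},\qquad\frac Dp\leq\frac{2n}\omega,\qquad\frac1{p\pi}+\frac D\pi\leq3n^{1-3\e}.$$
Thus \eqref{cond} holds. Fix disjoint sets $B,R$ of sizes $q,\lceil\e n\rceil$ and let $W$ consist of the other vertices. Then $|W|\geq qs+\e n$.

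Start with $C_j=\set{b_j}$ and call a class {\em short} if it has size at most $s$. Put each $w\in W$ in turn into the first free class of size less than $S$, trying the short classes first. When trying $C_j$, expose the pair $wb_j$ only after finding that $w$ has no other neighbor in $C_j$. As in Lemma \ref{repair}, w.h.p.\ every vertex is placed.

Suppose that the short classes need $N$ more vertices in total to reach size $s+1$. Then there are at least $N/s$ of them, and the expected wait until one of them grows is at most $(1-e^{-N\pi/s})^{-1}\leq1+s/(N\pi)$. So the expected number of steps taken while there is a short class is at most $qs+s\pi^{-1}(1+\log n)$, and the expected number of those steps in which no short class grows is at most $s\pi^{-1}(1+\log n)=o(n)$. Hence w.h.p.\ no class is short at the end.

If a pair $wb_i$ was exposed and found to be a non-edge then $w\in C_i$. So for $i\neq j$, each pair joining $b_i$ to $C_j\setminus\set{b_j}$ is either a known edge or unexposed. The defects are therefore dominated by a set that contains each pair $(i,j)$ independently with probability $(1-p)^s\leq\omega^{-1-\e}$. So w.h.p.\ every row and column has at most $D$ defects, and we apply Lemma \ref{repair}.
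\end{proof}

\begin{lemma}\label{lowC}
If $p=n^{-o(1)}$ then w.h.p.\ $b(G)\geq(1-7\e)n\lambda/\xi$.
\end{lemma}
\begin{proof}
Here $\xi=(1+o(1))\log n$. Fix $0<\delta<0.1$, a set $R$ as in Lemma \ref{tail}, and a disjoint set $B$ of $q=\lfloor(1-\e)n\lambda/\log n\rfloor$ seeds. Let $W$ consist of the other vertices.

While more than $n^{1-\delta}$ vertices of $W$ are uncolored, we grow a new class $C$. Its first vertex $v$ is the next seed, or an uncolored vertex of $W$ if no seeds remain. We go through the other $m$ uncolored vertices of $W$ and add each one that has no neighbor in $C$. As in Lemma \ref{lowB}, a pair containing $v$ is exposed last, and only if necessary. None of the pairs tested has been exposed before.

Let $Z=(1-p)^{|C|}$. Each step multiplies $Z$ by $1-p$ with probability $Z$. So the next value $Z'$ satisfies
$$\E(Z'\mid Z)=Z-pZ^2\quad\text{and}\quad\E(1/Z'\mid Z)=1/Z+p/(1-p).$$
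By Jensen's inequality, $1/\E Z$ grows by at least $p$ in each step. Thus, given the earlier classes, the final value satisfies
\begin{equation}\label{Z}
\E Z\leq\frac1{pm}\quad\text{and}\quad\E(1/Z)=O(n).
\end{equation}
The positive part of $|C|-\lambda^{-1}\log n$ is at most $1/(\lambda nZ)$, which has mean $O(1/\lambda)$. So w.h.p.\ the classes with seeds contain at most $(1-\e+o(1))n$ vertices, and hence all the seeds are used.

While $|C|\leq(2\lambda)^{-1}\log n$, each vertex is added with probability at least $n^{-1/2}$. So with probability $1-O(1/n)$, every class takes at least $(3\lambda)^{-1}\log n$ vertices of $W$. In that case the successive values $m_j$ of $m$ satisfy
$$\sum_j\frac1{m_j}\leq\frac{3\lambda}{\log n}(\delta\log n+1)=O(\delta p).$$
Given the whole process, a seed outside $C$ has no neighbor in $C$ with probability at most $Z/(1-p)$, by the order of exposure. So \eqref{Z} shows that a given seed has no neighbor in some other class with probability $O(\delta)+o(1)$. By Markov's inequality and Lemma \ref{tail},
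$$\Pr\brac{b(G)<(1-\e)q-n^{2/3}}\leq O(\delta/\e)+o(1).$$
The left side does not depend on $\delta$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It is enough to show that every subsequence has a further subsequence along which $\xi b(G)/(n\lambda)\to1$ in probability. So we may assume that $\Lambda$, $\log\Lambda/\log\log n$ and $\log p/\log n$ all converge, allowing infinite limits. Then Lemma \ref{upper} applies, and so does one of Lemmas \ref{lowA}, \ref{lowB} and \ref{lowC} for every sufficiently small $\e$. Statements (i)--(iii) follow from \eqref{defxi}.
\end{proof}

\section{Constant edge probability}\label{constant}
In this section $p$ and $0<\e<1$ are constants and $y=1-p$. The definition of $\gamma$ is such that if $q=(1+o(1))n\lambda/\log n$ then
\begin{equation}\label{gamma}
qy^\gamma=(1+o(1))\frac{\log^2n}{2\lambda}.
\end{equation}

\begin{lemma}\label{up2}
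Let $s=\lceil\gamma-\e\rceil$. Then w.h.p.\ $n/b(G)\geq s-\e$.
\end{lemma}
\begin{proof}
Otherwise a largest b-coloring has at least $b(G)-n/s>\e n/s^2$ classes of size less than $s$. Choose $r=\lceil\e n/s^2\rceil$ of them, and b-vertices from $q=\lfloor n/s\rfloor-r$ other classes. We get $r$ disjoint independent sets of size less than $\gamma-\e$, each dominating the same set of $q$ further vertices. The expected number of such configurations is at most
$$\binom nq\brac{\sum_{k<s}n^ky^{\binom k2}\exp\set{-qy^{\gamma-\e}}}^r.$$
For every $k$ we have $n^ky^{\binom k2}\leq\exp\set{(1+o(1))\log^2n/(2\lambda)}$. So by \eqref{gamma} the sum is $e^{-\Omega(\log^2n)}$. Since $r\log^2n=\Omega(n)$ and $\binom nq=e^{o(n)}$, the expectation is $o(1)$.
\end{proof}

For the other direction let $s=\lceil\gamma+\e\rceil$ and $k=s-1$. Fix $0<\delta<\min\set{0.1,(1-y^\e)/2}$ and a set $R$ as in Lemma \ref{tail}. Put $m=\lceil n^{1-\delta}\rceil$ and $q=\lfloor(n-|R|-m)/s\rfloor$. Split $V\setminus R$ into a set $B$ of $q$ seeds and a set $W$, so that $qk+m\leq|W|\leq qk+m+s$.

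\begin{definition}
A set $J\subseteq[q]$ is {\em feasible} if there are disjoint $k$-sets $C_j\subseteq W$, $j\in J$, such that each $C_j\cup\set{b_j}$ is independent and contains a neighbor of $b_i$ for every $i\in J\setminus\set j$.
\end{definition}

\begin{lemma}\label{low2}
W.h.p.\ there is a feasible set of size at least $q-n^{0.6}$.
\end{lemma}
\begin{proof}
Let $X$ be $q$ minus the size of a largest feasible set. Changing the edges at one vertex of $B\cup W$ changes $X$ by at most 1. Let $B_j$ be the set of seeds other than $b_j$ that are not adjacent to $b_j$. Condition on the edges inside $B$. We may assume that $|B_j|\leq(1+o(1))yq$ for all $j$, and then by \eqref{gamma},
\begin{equation}\label{mu}
\mu_j:=\frac{|B_j|y^k}{(1-y^k)^2}\leq(y^\e+o(1))\frac{\log^2n}{2\lambda}.
\end{equation}
Call a $k$-set $C\subseteq W$ {\em good for $j$} if $C\cup\set{b_j}$ is independent and $C$ dominates $B_j$. This depends only on the edges inside $C$ and between $C$ and $B$.

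For $j=1,\ldots,q$ let $U_j$ consist of the first $m$ vertices of $W\setminus(C_1\cup\cdots\cup C_{j-1})$, and let $C_j$ be a uniformly random $k$-subset of $U_j$. Let $Q_j$ be the law of the graph obtained by making these choices and then sampling the edges conditional on $C_i$ being good for $i$, for all $i\leq j$. Then $Q_0$ is the true law, and $X=0$ under $Q_q$.

To compare $Q_{j-1}$ with $Q_j$, condition on $C_1,\ldots,C_{j-1}$ and on all edges except those inside $U_j$ or between $U_j$ and $B$. These data have the same distribution under both laws. Under $Q_{j-1}$ the remaining edges are independent with probability $p$, and all expectations below refer to this law. Under $Q_j$ they have density $\Phi$, the number of good $k$-subsets of $U_j$ divided by its mean. Let $T$ be the set of non-neighbors of $b_j$ in $U_j$ and let $\Phi_0=\E(\Phi\mid T)$. Exposing the vertices of $U_j$ one at a time shows that $\Var X\leq m$. Also, the values of $\E(X\mid T)$ differ by at most 1. Hence
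\begin{align}
|\E(X\Phi)-\E X|&\leq|\E(X(\Phi-\Phi_0))|+|\E(X(\Phi_0-1))|\nonumber\\
&\leq\sqrt{m(\E\Phi^2-\E\Phi_0^2)}+\sqrt{\E\Phi_0^2-1}.\label{split}
\end{align}
Let $\sigma_i\leq(k^2/m)^i$ be the probability that two random $k$-subsets of $U_j$ share $i$ vertices. Then
$$\E\Phi_0^2=\sum_i\sigma_iy^{-i}\leq1+n^{o(1)}/m\quad\text{and}\quad\E\Phi^2=\sum_i\sigma_ir_i,$$
where
$$r_i=y^{-i(i+1)/2}\brac{1+\frac{y^{2k-i}-y^{2k}}{(1-y^k)^2}}^{|B_j|}\leq\exp\set{\frac{\lambda i(i+1)}2+\mu_jy^{k-i}}.$$
Now $r_0=1$ and $y^k=n^{-1+o(1)}$, so $\sigma_1(r_1-y^{-1})\leq n^{o(1)}/(mn)$. For $2\leq i\leq k$,
$$\log(\sigma_ir_i)\leq-i\log(m/k^2)+\frac{\lambda i(i+1)}2+\mu_jy^{k-i}.$$
The right side is convex in $i$. At $i=2$ it is $-2\log m+o(\log n)$. At $i=k$, by \eqref{mu} and the choice of $\delta$, it is at most
$$\brac{-(1-\delta)+\frac12+\frac{y^\e}2+o(1)}\frac{\log^2n}\lambda=-\Omega(\log^2n).$$
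So $\E\Phi^2-\E\Phi_0^2\leq n^{o(1)}/m^2$, and \eqref{split} is at most $n^{o(1)}/\sqrt m$. Summing over $j$ gives $\E_{Q_0}X\leq n^{0.55+o(1)}$, and the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The first inequality is Lemma \ref{up2}. For the second, take a feasible set $J$ as in Lemma \ref{low2}. The sets $C_j\cup\set{b_j}$, $j\in J$, cover all but at most $m+s+sn^{0.6}\leq2n^{1-\delta}$ vertices of $G-R$. By Lemma \ref{tail}, w.h.p.
$$b(G)\geq q-2n^{2/3}=\brac{1-O(n^{-\delta/2})}\frac ns.$$
Hence $n/b(G)\leq s+o(1)=\lceil\gamma+\e\rceil+o(1)$.
\end{proof}

\end{document}
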